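\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\EV}{\mathbb{E}}
\newcommand{\PV}{\mathbb{P}}
\let\eps\varepsilon

\begin{document}

\title{Induced subhypergraphs with many distinct degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\hom(H)$ for the largest order of a clique or an independent set in a hypergraph $H$. We prove that every $3$-uniform hypergraph $H$ on $n$ vertices has an induced subhypergraph with $n^{1-o(1)}/\hom(H)$ distinct degrees; up to the $o(1)$ term, this is best possible for every value of $\hom(H)$. For graphs, a bound of this form was conjectured by Narayanan and Tomon, and proved by Long and Ploscaru, when there is a homogeneous set of size $n^{1/2}$, and it is false for graphs whose homogeneous sets are polynomially smaller. Our result shows that no such threshold exists for triple systems. In particular, a triple system with no homogeneous set of polynomial size has an induced subhypergraph with $n^{1-o(1)}$ distinct degrees.
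\end{abstract}

\maketitle

\section{Introduction}
A set of vertices in an $r$-uniform hypergraph, or \emph{$r$-graph}, is \emph{homogeneous} if all or none of its $r$-subsets are edges. How irregular must an $r$-graph be if its homogeneous sets are all small? One of the classical ways of making this question precise is to count degrees. Let $\hom(H)$ be the largest size of a homogeneous set in $H$, and let $f(H)$ be the largest number of distinct vertex degrees in an induced subhypergraph of $H$. The problem is to find the least possible value of $f(H)$ given $\hom(H)$ and the number $n$ of vertices.

For graphs, this problem has a long history. Erd\H{o}s, Faudree and S\'os~\cite{EFS} conjectured, and Bukh and Sudakov~\cite{BS} proved, that $f(G)=\Omega(n^{1/2})$ whenever $\hom(G)=O(\log n)$. Jenssen, Keevash, Long and Yepremyan~\cite{JKLY} later obtained the optimal bound $\Omega(n^{2/3})$. Narayanan and Tomon~\cite{NT} showed that $f(G)=\Omega((n/\hom(G))^{1/2})$ for all graphs, and conjectured that the square root may be removed when $\hom(G)>n^{1/2}$. In two papers, Long and Ploscaru~\cite{LP1,LP2} determined the exponent throughout: the minimum of $f(G)$ over $n$-vertex graphs with $\hom(G)\le h$ is
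\[ n^{o(1)}\cdot\min\bigl\{n/h,\ (n^2/h)^{1/3}\bigr\}. \]
There are thus two regimes. Tur\'an graphs are essentially extremal for $h\ge n^{1/2}$, and random graphs take over below this point.

Much less is known about hypergraphs without large homogeneous sets. The edge counts of their small subhypergraphs have been studied, see~\cite{GT,AGS} for instance, but we are not aware of earlier work on their degrees. Our main result determines the exponent for $3$-graphs over the entire range.

\begin{theorem}\label{main}
Fix $\gamma>0$. If $n$ is sufficiently large, then every $3$-graph $H$ on $n$ vertices satisfies
\[ f(H)\ge \frac{n^{1-\gamma}}{\hom(H)}. \]
\end{theorem}

To see that this is sharp, split $n$ vertices into $k=\lceil n/h\rceil$ parts of size at most $h$, and let $F$ be a $3$-graph on the set of parts with $\hom(F)=O(\sqrt{\log n})$; a random $F$ will do. Take as edges the triples inside a part, and the triples that meet three parts forming an edge of $F$. The resulting $H$ has $\hom(H)\le\max\{h,2\hom(F)\}$. Vertices from the same part have the same degree in any induced subhypergraph, so $f(H)\le\lceil n/h\rceil$. This covers all $h$ above a constant multiple of $\sqrt{\log n}$, and for smaller $h$ the trivial bound $f(H)\le n$ suffices.

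In other words, the second regime disappears for $3$-graphs, and blow-ups are essentially the only obstruction that affects the exponent. The theorem also says something about graphs. The $3$-graph of triangles of a graph $G$ has no homogeneous set larger than $2\hom(G)^2$, by the usual bound on off-diagonal Ramsey numbers, so we obtain the following.

\begin{corollary}
Every $n$-vertex graph $G$ with $\hom(G)=n^{o(1)}$ has an induced subgraph in which some $n^{1-o(1)}$ vertices lie in pairwise different numbers of triangles.
\end{corollary}

As in~\cite{BS,NT}, we count pairs of vertices with equal degrees in a random induced subhypergraph. The difference of two degrees is now a quadratic polynomial in independent random variables. General anticoncentration bounds for such polynomials~\cite{Cos,MNV,KS} stop at $n^{-1/2}$, whereas we need probabilities as small as $n^{-1+o(1)}$, and at every level of sparsity. We shall show that this fails only for polynomials that nearly factorise. Such polynomials do occur, and to deal with them we choose the vertex probabilities themselves at random, an idea taken from~\cite{JKLY,LP1}. For graphs, the limited reach of this device is what produces the second regime. The main new point of this paper is that the symmetry of a $3$-graph forces the linear factors belonging to different pairs to coincide so often that almost all of them can be handled simultaneously.

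Section~\ref{prelim} contains our notation and some simple tools. We describe the quadratic forms that are likely to vanish in Section~\ref{inverse}, and treat those that factorise in Section~\ref{tilts}. Theorem~\ref{main} is deduced in Section~\ref{final}, and Section~\ref{conc} discusses what remains open. Logarithms are to base $2$, and we ignore rounding where it does not matter.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Until Section~\ref{conc}, $H$ is a $3$-graph on a set $V$ of $n$ vertices and $h=\hom(H)$. We fix $\eps>0$ with $1/\eps$ an integer, set $K=n^{\eps}$, and call the numbers $K,K^2,\dots,n$ \emph{scales}. Implicit constants depend only on $\eps$, and $n$ is large in terms of $\eps$.

Let $M_x$ be the $V\times V$ matrix with $M_x(y,z)=1$ if $\{x,y,z\}$ is an edge and $M_x(y,z)=0$ otherwise, and put $D_{xx'}=M_x-M_{x'}$. Since $M_x(y,\cdot)=M_y(x,\cdot)$, we have
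\begin{equation}\label{sym}
D_{xx'}(y,\cdot)-D_{xx'}(y',\cdot)=D_{yy'}(x,\cdot)-D_{yy'}(x',\cdot).
\end{equation}
A \emph{sign matrix} is a symmetric matrix $D$ with zero diagonal and entries in $\{0,\pm1\}$, and we write $Q_D(\xi)=\xi^TD\xi/2$. If $\xi$ is the indicator vector of $S\subset V$, then $x,x'\in S$ have the same degree in $H[S]$ precisely when $Q_{D_{xx'}}(\xi)=0$. A random vector $\xi\in\{0,1\}^V$ is \emph{balanced} if its coordinates are independent and have means in $[1/4,3/4]$.

The distance between two vectors is always the Hamming distance. For symmetric matrices $A,B$ and $u\ge1$, we write $A\approx_u B$ if, after deleting the rows and columns of at most $u$ vertices, they differ in at most $u^2$ off-diagonal entries. The following facts are immediate.
\begin{enumerate}[(P1)]
\item If $A\approx_uB$ and $A'\approx_{u'}B'$, then $A\pm A'\approx_{u+u'}B\pm B'$.
\item If $A\approx_uB$, then all but $2u$ rows of $A$ are within distance $3u$ of the corresponding rows of $B$.
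\item If $A\approx_uB$ and $|Y|,|Z|\ge4u$, then $A$ and $B$ agree somewhere on $Y\times Z$.
\end{enumerate}

\subsection{Hypergraph estimates}
The parameter $h$ enters the proof only through the next proposition. It takes the place of the bound on neighbourhood-distances in~\cite{NT}.

\begin{proposition}\label{ball}
Let $x_0\in V$ and $W\subset V$. If the restriction of $D_{xx_0}$ to $W\times W$ is $\approx_u0$ for every $x\in W$, then $|W|\le8uh$.
\end{proposition}
\begin{proof}
Form $Z\subset W$ by keeping each vertex independently with probability $1/(4u)$. Call $x\in Z$ good if $D_{xx_0}$ vanishes on all pairs from $Z\setminus\{x\}$. Given that $x\in Z$, this has probability at least $1-1/4-1/16>1/2$, so for some $Z$ there are at least $|W|/(8u)$ good vertices. For distinct good $x,y,z$, we have $M_x(y,z)=M_{x_0}(y,z)$. Replacing one vertex of a good triple by another good vertex therefore does not change whether it is an edge, and so the good vertices form a homogeneous set.
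\end{proof}

Call a pair $\{x,x'\}$ \emph{exceptional} if, for some scale $u$, we have $D_{xx'}\approx_u\pm\ell\ell^T$ with $\ell\in\{0,\pm1\}^V$ having at least $Ku$ non-zero entries. We shall be able to ignore these pairs.

\begin{proposition}\label{exceptional}
The graph of exceptional pairs has clique number $O(1)$.
\end{proposition}
\begin{proof}
By Ramsey's theorem, it is enough to exclude a triangle of pairs that are exceptional at the same scale $u$. Given one, (P1) shows that $B_1+B_2+B_3\approx_{3u}0$, where $B_i=\pm\ell_i\ell_i^T$. Partition $V$ into at most $27$ cells according to the values of $\ell_1,\ell_2,\ell_3$, and let $V'$ be the union of the cells of size at least $12u$. On $V'\times V'$, each $B_i$ is non-zero, and $B_1+B_2+B_3=0$ by (P3). Three symmetric matrices of rank one that sum to zero are proportional. Some entry then gives $\pm1\pm1\pm1=0$, which is absurd.
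\end{proof}

\subsection{Probabilistic inequalities}
We use the inequalities of Markov and Hoeffding freely. We write $\|a\|$ for the distance from $a$ to the nearest integer, and $\varphi_X(\theta)=\EV[\exp(2\pi i\theta X)]$. If $\zeta\in\{0,1\}$ has mean in $[1/10,9/10]$, then a direct calculation gives
\begin{equation}\label{bern}
|\varphi_\zeta(\theta)|\le\exp(-\|\theta\|^2/2).
\end{equation}
For an integer-valued random variable $X$, we have
\begin{equation}\label{esseen}
\PV(X=0)\le\int_0^1|\varphi_X(\theta)|\,d\theta
\quad\text{and}\quad
\PV(X=0)\le K\int_{-1/K}^{1/K}|\varphi_X(\theta)|\,d\theta.
\end{equation}
The second bound is Esseen's inequality; it follows by integrating $\varphi_X$ against $K\max\{1-K|\theta|,0\}$, whose Fourier transform is non-negative. We also need the Kolmogorov--Rogozin inequality~\cite{Rog}.

\begin{proposition}\label{KR}
Fix $c>0$. If $k$ independent integer-valued random variables each have all point probabilities at most $1-c$, then their sum has all point probabilities $O_c(k^{-1/2})$. \qed
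\end{proposition}

\subsection{Arithmetic estimates}
\begin{proposition}\label{arith}
Let $0<\eta<1/4$ and $1\le T\le n$.
\begin{enumerate}[(i)]
\item If $0<|\alpha|\le1/2$, then $O((1+|\alpha|T)(1+\eta/|\alpha|))$ integers $b$ satisfy $|b|\le T$ and $\|\alpha b\|\le\eta$.
\item If $q\ge1$ and $0<|a|\le2n$ are integers, then
\[\sum_{|b|\le T}\bigl|\{\theta\in[0,1]:\|a\theta\|\le\eta,\ \|qb\theta\|\le\eta\}\bigr|\le n^{o(1)}(\eta+T\eta^2).\]
\item For fixed non-zero integers $\kappa_1,\kappa_2$ and any $c\ne0$, the equation $\kappa_1X_1^2+\kappa_2X_2^2=c$ has $n^{o(1)}$ integer solutions with $|X_1|,|X_2|\le n^{O(1)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), there are $O(1+|\alpha|T)$ possibilities for the integer nearest to $\alpha b$, and each arises from $O(1+\eta/|\alpha|)$ values of $b$.

For (ii), let $a_1,a_2$ be coprime with $0<|a_1|\le|a_2|$. If $\|a_1\theta\|,\|a_2\theta\|\le\eta$, then $\theta$ is within $\eta/|a_2|$ of a fraction $i/a_2$ with $\|a_1i/a_2\|\le2\eta$, and there are at most $1+4\eta|a_2|$ such fractions modulo $1$. Dividing by a common factor does not change the measure, so the term with $b\ne0$ is at most $8\eta^2+2\eta\gcd(a,b)/|b|$. The term with $b=0$ is $2\eta$. Finally, $\sum_{b=1}^T\gcd(a,b)/b$ is $O(\log n)$ times the number of divisors of $a$, which is $n^{o(1)}$.

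Part (iii) is classical; see~\cite[Lemma 3.5]{VW}.
\end{proof}

\section{Large collision probabilities}\label{inverse}
In this section, we show that $Q_D(\xi)$ vanishes with probability at most about $1/u$ unless $Q_D$ is close, at scale $u$, to a product of linear forms. This is the behaviour predicted by Costello~\cite{Cos}, who proved a theorem of this kind for bilinear forms. Dense quadratics of high rank are treated in~\cite{JKSW,KSSS}, and polynomials of bounded rank are treated by counting lattice points in~\cite{GK}. We need a version that applies to sparse matrices and that also bounds the probability when the form does factorise.

\begin{theorem}\label{inv}
There are a finite set $\Lambda\subset\mathbb{Q}$ and a constant $C$ such that, for every $V\times V$ sign matrix $D$ and every scale $u$, one of the following holds.
\begin{enumerate}[(a)]
\item $\PV(Q_D(\xi)=0)\le K^6/u$ for every balanced $\xi$.
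\item $D\approx_u\pm\ell\ell^T$ for some $\ell\in\{0,\pm1\}^V$.
\item $D\approx_u\ell m^T+m\ell^T$ for some $\ell,m\in\Lambda^V$. Moreover, there is a non-empty list $\mathcal{F}$ of vectors in $\Lambda^V$, each within distance $u$ of $\ell$ or of $m$, such that for every balanced $\xi$,
\[\PV(Q_D(\xi)=0)\le\frac{K^6}{u}+\frac{8}{|\mathcal F|}\sum_{v\in\mathcal F}\PV(|v\cdot\xi|\le C).\]
\end{enumerate}
\end{theorem}

Here is the plan. If $D$ has many dissimilar rows, then the characteristic function of $Q_D(\xi)$ decays quickly. Otherwise, $D$ is close to a matrix with boundedly many constant blocks. When that matrix has rank at least two, we find large sets on which the block structure is exact, and the problem becomes one of counting integer points. We begin with a form of Weyl differencing.

\begin{lemma}\label{weyl}
Let $D$ be a sign matrix on at most $n$ vertices, and let $L,\lambda\ge K^{1/2}$ and $j,k=O(1)$. Suppose that there are $L$ disjoint sets of $k$ rows such that, for each set, some $j$ linearly independent vectors each occur at least $\lambda$ times as a column of the corresponding submatrix. Let $\xi$ be balanced, and let $X$ be $Q_D(\xi)$ plus an affine function of $\xi$. Then, for a positive integer $q=O(1)$,
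\[|\varphi_X(\theta)|\le n^{-5}+O\bigl(\lambda^{-1/2}N(\theta)\bigr)^{j/2},\]
where $N(\theta)\ge1$ counts the integers $b$ with $|b|\le\lambda^{1/2}\log^2n$ and $\|qb\theta\|\le L^{-1/2}\log^2n$.
\end{lemma}
\begin{proof}
Let $\xi'$ be an independent copy of $\xi$ and put $\delta=\xi-\xi'$. Then $X(\xi)-X(\xi')$ is $\xi'\cdot D\delta$ plus a function of $\delta$. Given $\delta$, the variables $\xi'_y$ with $\delta_y=0$ are independent and have means in $[1/10,9/10]$. By~\eqref{bern},
\[|\varphi_X(\theta)|^2\le\EV\Bigl[\exp\Bigl(-\frac12\sum_{y:\,\delta_y=0}\|\theta(D\delta)_y\|^2\Bigr)\Bigr].\]
Call one of our sets $R$ \emph{quiet} if $\|\theta(D\delta)_y\|\le L^{-1/2}\log n$ for all $y\in R$. With probability $1-e^{-\Omega(L)}$, the vector $\delta$ vanishes on at least $2^{-k-1}L$ of the sets. If, in addition, at most $2^{-k-2}L$ sets are quiet, then the sum above is $\Omega(\log^2n)$. Markov's inequality now gives
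\[|\varphi_X(\theta)|^2\le n^{-10}+2^{k+2}\max_R\PV(R\text{ is quiet}).\]

Fix $R$ and its independent columns $v_1,\dots,v_j$. Let $Z_i$ be a set of $\lambda$ positions where $v_i$ occurs, and put $\sigma_i=\sum_{z\in Z_i}\delta_z$. There are $O(1)$ possibilities for $v_1,\dots,v_j$, so there are an integer $q\ge1$ depending only on $k$ and integer vectors $a_1,\dots,a_j$ with entries $O(1)$ such that $a_i\cdot v_i=q$ and $a_i\cdot v_{i'}=0$ for $i\ne i'$.

Condition on $\delta$ outside $Z_1\cup\dots\cup Z_j$. If $R$ is quiet, then each $q\theta\sigma_i$ lies within $O(L^{-1/2}\log n)$ of a prescribed point modulo $1$. Taking differences, we see that at most $N(\theta)$ values with $|\sigma_i|\le\lambda^{1/2}\log n$ do so. By Proposition~\ref{KR} and Hoeffding's inequality, this event has probability $O(\lambda^{-1/2}N(\theta))$. As $\sigma_1,\dots,\sigma_j$ are independent, the lemma follows.
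\end{proof}

For $0<|\theta|\le1/K$, Proposition~\ref{arith}(i) tells us that
\begin{equation}\label{Nbound}
\lambda^{-1/2}N(\theta)=O(\log^4n)\Bigl(\frac1{\sqrt\lambda}+\frac1{\sqrt L}+|\theta|+\frac{1}{|\theta|\sqrt{L\lambda}}\Bigr).
\end{equation}

Set $J=3^{30/\eps}$. Say that $D$ is \emph{$(L,\lambda)$-diverse} if it has $L$ disjoint sets of $J$ rows such that any two rows from the same set are at distance at least $\lambda$. If $D$ is not $(L,\lambda)$-diverse, then by taking a maximal family of such sets, we find fewer than $J$ rows, which we call \emph{centres}, such that all but $JL$ rows are at distance less than $\lambda$ from a centre.

\begin{lemma}\label{diverse}
If $D$ is $(L,\lambda)$-diverse with $L,\lambda\ge K$ and $\xi$ is balanced, then $|\varphi_{Q_D(\xi)}(\theta)|\le2n^{-5}$ for $K/\sqrt{L\lambda}\le|\theta|\le1/K$.
\end{lemma}
\begin{proof}
Consider one of the sets of $J$ rows, and call a column of the corresponding submatrix common if it occurs at least $\lambda/3^J$ times. The other columns occupy fewer than $\lambda$ positions, so any two of the rows differ in a common column. If the common columns have rank $\rho$, then $\rho$ of them already distinguish the rows, whence $3^\rho\ge J$. Thus Lemma~\ref{weyl} applies with $j=30/\eps$ and with $\lambda/3^J$ in place of $\lambda$. The right-hand side of~\eqref{Nbound} is $o(K^{-1/3})$ in the stated range, and $K^{-j/6}=n^{-5}$.
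\end{proof}

The next lemma deals with perturbations too sparse for Lemma~\ref{diverse} to detect.

\begin{lemma}\label{matching}
Let $W\subset V$ be partitioned into $O(1)$ cells, and let $B$ be a symmetric $\{0,\pm1\}$-matrix on $W$ that is constant on each product of two cells. Suppose that the pairs in $W$ on which the sign matrix $D$ differs from $B$ form a matching of size $k$. Then $\PV(Q_D(\xi)=0)=O(k^{-1/2})$ for every balanced $\xi$.
\end{lemma}
\begin{proof}
Choose $\Omega(k)$ matching edges $yz$ for which the cell of $y$, the cell of $z$ and $d=D(y,z)-B(y,z)$ are all fixed, and group them into couples $\{yz,y'z'\}$. Condition on $\xi_y+\xi_{y'}$ and $\xi_z+\xi_{z'}$ for every couple, and on all other coordinates. With probability $1-e^{-\Omega(k)}$, both sums equal $1$ for $\Omega(k)$ couples.

The conditioning fixes the sum of $\xi$ over each cell, and hence the contribution of $B$. So $Q_D(\xi)$ is a constant plus a sum of independent terms, one for each couple. When both sums are $1$, the term is $2d\xi_y\xi_z$ plus an affine function of $(\xi_y,\xi_z)$. It is not constant, so its point probabilities are at most $99/100$. Now apply Proposition~\ref{KR}.
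\end{proof}

\begin{proof}[Proof of Theorem~\ref{inv}]
Write $Q=Q_D(\xi)$ and $t=u/K^2$. Suppose that (a) fails, so that $\PV(Q=0)>K^4/t$ for some balanced $\xi$; in particular, $t\ge K^5$.

For each scale $\lambda\le t$, the matrix $D$ is not $(t^2/\lambda,\lambda)$-diverse, since otherwise Lemma~\ref{diverse} and~\eqref{esseen} would give $\PV(Q=0)=O(K^2/t)$. Collect the centres for all these pairs of parameters, together with the zero vector. If $D$ is not $(t,K)$-diverse, then add the centres for $(t,K)$ as well. Replace each row of $D$ by a nearest vector in this collection, and call the distance between the two the \emph{error} of the row. For each scale $\lambda\le t$, at most $Jt^2/\lambda$ rows have error at least $\lambda$.

The new matrix has $O(1)$ distinct rows, so $V$ can be partitioned into $O(1)$ cells such that the matrix is constant on each product of two cells. Call a cell \emph{large} if it has at least $Kt$ vertices. Let $B$ agree with the new matrix on products of large cells and be zero elsewhere. On such a product, $B$ agrees with $D$ in all but an $O(1/K)$ fraction of the entries, so $B$ is symmetric.

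\begin{claim}
We have $D\approx_uB$.
\end{claim}
\begin{proof}
Delete the $O(Kt)$ vertices that lie outside the large cells or have error at least $t$. For each scale $\lambda<t$, the rows with error in $[\lambda,K\lambda)$ contain at most $JKt^2$ disagreements. The remaining disagreements, between vertices of error less than $K$, form a graph of maximum degree less than $K$. If this graph had $K^3t^2$ edges, then it would have an induced matching of size $t^2$, and Lemma~\ref{matching} would give (a). So there are $O(K^3t^2)\le u^2$ disagreements in all.
\end{proof}

Let $\rho$ be the rank of $B$. If $\rho\le1$, then (b) holds, so assume that $\rho\ge2$. As $B$ is symmetric, there are large cells $Y_1,\dots,Y_\rho$ for which the $\rho\times\rho$ matrix $B_0$ of the values of $B$ on $Y_i\times Y_{i'}$ is invertible.

\begin{claim}
All but $Jt$ rows have error less than $K$.
\end{claim}
\begin{proof}
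If not, then $D$ is $(t,K)$-diverse, and $|\varphi_Q(\theta)|\le2n^{-5}$ for $K/\sqrt t\le|\theta|\le1/K$. Take $t$ disjoint pairs from $Y_1\times Y_2$ consisting of rows of error less than $t$. The first two rows of $B_0$ are independent, so Lemma~\ref{weyl} applies to these pairs with $j=2$ and $L=\lambda=t$. By~\eqref{Nbound},
\[|\varphi_Q(\theta)|=O(\log^4n)\bigl(t^{-1/2}+|\theta|+(t|\theta|)^{-1}\bigr)\]
for $1/t\le|\theta|\le K/\sqrt t$. It follows from~\eqref{esseen} that $\PV(Q=0)=O(K^3\log^5n/t)$, which gives (a).
\end{proof}

We may therefore greedily choose sets $A_i\subset Y_i$ of $t/(4\rho)$ vertices of error less than $K$ such that $D$ and $B$ agree on all pairs from $A=A_1\cup\dots\cup A_\rho$. Indeed, each vertex chosen rules out at most $K$ vertices.

Now let $\xi$ be any balanced vector, and condition on its coordinates outside $A$. For $y\in A$, put $g_y=\sum_{z\notin A}D(y,z)\xi_z$. Then $Q$ is $\sum_{y\in A}g_y\xi_y$ plus a function of the sums of $\xi$ over $A_1,\dots,A_\rho$. There are two cases.

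\medskip\noindent\emph{Case 1: on some $A_i$, no value of $g$ is taken by more than half the vertices.}
Choose $|A_i|/4$ disjoint pairs $\{y,y'\}\subset A_i$ with $g_y\ne g_{y'}$, and condition on $\xi_y+\xi_{y'}$ for each. With probability $1-e^{-\Omega(t)}$, this sum equals $1$ for $k=\Omega(t)$ pairs. Then $Q=X+X'$ with $X$ and $X'$ independent. Here, $X=a_1\zeta_1+\dots+a_k\zeta_k$, where the $a_i$ are integers with $0<|a_i|\le2n$ and the $\zeta_i$ are independent and satisfy~\eqref{bern}. The variable $X'$ is the restriction of $Q_D$ to the unpaired vertices of $A$ plus an affine function.

Lemma~\ref{weyl} applies to $X'$ with $j=2$ and $L=\lambda=\Theta(t)$, and gives $|\varphi_{X'}(\theta)|=O(t^{-1/2}N(\theta))$. With $\eta=L^{-1/2}\log^2n$, we have $|\varphi_X(\theta)|\le n^{-10}$ unless $\|a_i\theta\|\le\eta$ for at least half the indices $i$. Hence
\[|\varphi_X(\theta)|\le n^{-10}+\frac2k\,\bigl|\{i:\|a_i\theta\|\le\eta\}\bigr|.\]
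By~\eqref{esseen} and Proposition~\ref{arith}(ii), the conditional probability that $Q=0$ is at most $n^{o(1)}/t$.

\medskip\noindent\emph{Case 2: each $A_i$ has a subset $A_i'$ with $|A_i'|>|A_i|/2$ on which $g$ is constant.}
Condition on all coordinates outside these subsets, and let $s_i$ be the sum of $\xi$ over $A_i'$. Completing the square, we get
\[2Q=(s-s^*)^TB_0(s-s^*)+c,\]
where $s^*$ and $c$ are fixed, of size $n^{O(1)}$, and rational with denominators $O(1)$. Comparing linear terms shows that
\begin{equation}\label{grad}
\bigl|(B_0(s-s^*))_i-(D\xi)_y\bigr|\le1/2\quad\text{for all }y\in A_i'.
\end{equation}
Diagonalising $B_0$ over $\mathbb Q$ turns $Q=0$ into an equation $\kappa_1X_1^2+\dots+\kappa_\rho X_\rho^2=c'$. Here, the $\kappa_i$ are non-zero integers of size $O(1)$, the number $c'$ is a non-zero multiple of $c$, and $(X_1,\dots,X_\rho)$ is an injective, integer-valued affine function of $s$. This vector has point probabilities $O(t^{-\rho/2})$, and with probability at least $1-n^{-10}$ it lies in a fixed box of side $T=O(\sqrt t\log n)$.

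Given $X_3,\dots,X_\rho$, Proposition~\ref{arith}(iii) leaves $n^{o(1)}$ choices for $(X_1,X_2)$ unless $\sum_{i\ge3}\kappa_iX_i^2=c'$, in which case there are $O(T)$ choices. If $\rho\ge3$, the latter happens for $O(T^{\rho-3})$ values of $(X_3,\dots,X_\rho)$. So the box contains at most $n^{o(1)}T^{\rho-2}$ solutions, and the conditional probability that $Q=0$ is at most $n^{o(1)}/t$. The same is true when $\rho=2$, unless $c=0$ and the form defined by $B_0$ has a non-trivial rational zero.

\medskip
Since (a) fails, we conclude that $\rho=2$ and $B_0=\ell_0m_0^T+m_0\ell_0^T$ for some $\ell_0,m_0\in\mathbb Q^2$, which we choose to depend only on $B_0$. Let $E$ be the $V\times2$ matrix formed by a column of $B$ from $Y_1$ and a column from $Y_2$. Since $B$ has rank two, $B=EB_0^{-1}E^T$. Thus $B=\ell m^T+m\ell^T$, where $\ell=EB_0^{-1}\ell_0$ and $m=EB_0^{-1}m_0$.

For each $(y_1,y_2)\in A_1\times A_2$, let $E'$ consist of the columns $y_1,y_2$ of $D$, and add $E'B_0^{-1}\ell_0$ and $E'B_0^{-1}m_0$ to $\mathcal F$. These vectors are within distance $O(Kt)\le u$ of $\ell$ and $m$ respectively, and all the entries involved come from a fixed finite set $\Lambda$.

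The only part of the event $Q=0$ that we have not bounded arises in Case 2 with $c=0$. There, $\ell_0\cdot(s-s^*)=0$ or $m_0\cdot(s-s^*)=0$. By~\eqref{grad}, each $(y_1,y_2)\in A_1'\times A_2'$ then supplies some $v\in\mathcal F$ with $|v\cdot\xi|\le C$, for a suitable constant $C$. These vectors make up at least an eighth of $\mathcal F$, so (c) follows from Markov's inequality.
\end{proof}

\section{Reducible pairs}\label{tilts}
Alternative (c) of Theorem~\ref{inv} cannot be avoided. If $H$ is the disjoint union of $n^{1/2}$ cliques of size $n^{1/2}$, then a uniformly random subset typically induces only $n^{1/4+o(1)}$ distinct degrees, and one has to sample different cliques at different rates. Our aim in this section is to find such rates in general.

Fix a scale $u$. Let $\Gamma$ be a graph on $V$ in which every edge $e$ comes with an ordering $(x,x')$ of its ends and with vectors $\ell_e,m_e\in\Lambda^V$ such that
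\[D_e:=D_{xx'}\approx_u\ell_em_e^T+m_e\ell_e^T.\]
Say that $p\in[-1,1]^V$ \emph{moves} $e$ if $|\ell_e\cdot p|\ge Ku$.

\begin{theorem}\label{tilt}
There are at most $K^6$ vectors in $[-1,1]^V$ such that, after deleting $o(n)$ vertices, the edges of $\Gamma$ moved by none of them form a graph of maximum degree at most $K^7uh$.
\end{theorem}

We assemble these vectors from pieces of small support. The identity~\eqref{sym} will show that many edges have nearly the same linear forms, so that a single piece moves them all.

\begin{lemma}\label{piece}
Let $\Delta\ge K^7uh$, and let $\Gamma'\subset\Gamma$ have maximum degree at most $\Delta$ and at least $n\Delta/(2\log^3n)$ edges. Then there is a set of at most $K^4u$ non-isolated vertices of $\Gamma'$ whose indicator vector moves at least $u\Delta$ edges of $\Gamma'$.
\end{lemma}
\begin{proof}
Take a subgraph of $\Gamma'$ of minimum degree at least $\Delta/(2\log^3n)$, and let $U_i$ be the ball of radius $i$ about one of its vertices. For some $i\le1/\eps$, we have $|U_{i+1}|\le K|U_i|$, and then $U_{i+1}$ spans at least $|U_{i+1}|\Delta/K^2$ edges. We thus find a set $U$ such that $\Gamma'[U]$ has minimum degree at least $\Delta/K^2$ and any two vertices of $U$ are joined by a path of length $O(1)$ in $\Gamma$. Summing along such a path and using (P1) and (P2), we obtain the following.
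\begin{enumerate}
\item[$(*)$] For any $y,y'\in U$, there are $O(1)$ vectors such that all but $O(u)$ rows of $D_{yy'}$ are within distance $O(u)$ of one of them.
\end{enumerate}

Put $w=K^4u$ and note that $|U|\ge Kw$. Call $A\subset U$ \emph{useful} if $|A|\ge w/2$ and
\[\Bigl|\sum_{y\in A}\ell_e(y)\Bigr|=\Omega(|A|)\]
for $\Omega(K^2u\Delta)$ edges $e$ of $\Gamma'$. For each such edge, the sum of $\ell_e$ over a random $w/2$-subset of $A$ is always $O(w)$ and has mean $\Omega(w)$ in absolute value, so this subset moves $e$ with probability $\Omega(1)$. It is therefore enough to find a useful set.

With respect to an edge $e$, the \emph{type} of $y\in U$ is $(\ell_e(y),m_e(y))\in\Lambda^2$. A type is \emph{big} if at least $w$ vertices of $U$ have it. If the first coordinate vanishes for all big types, or the second does, then $D_e\approx_{O(w)}0$ on $U\times U$. By Proposition~\ref{ball}, each vertex lies in only $O(wh)\le\Delta/(2K^2)$ such edges of $\Gamma'[U]$. Discard these edges. By the pigeonhole principle, there is a set $I_0$ of $\Omega(|U|\Delta/K^2)$ remaining edges that have the same big types and the same most numerous type $b=(b_1,b_2)$.

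For $d=(d_1,d_2)$, write $F_d(e)=d_2\ell_e+d_1m_e$. The row of $\ell_em_e^T+m_e\ell_e^T$ at a vertex of type $a$ is $F_a(e)$, and the entry of $F_d(e)$ at that vertex is $\langle d,a\rangle:=d_2a_1+d_1a_2$. A set $I\subset I_0$ \emph{shares} $d$ if the vectors $F_d(e)$, $e\in I$, are pairwise within distance $O(u)$.

If a set of $\Omega(K^2u\Delta)$ edges shares $(0,1)$, then we are done. Indeed, for any one of these edges, the vertices of a big type with non-zero first coordinate form a useful set. By linearity, we are also done if such a set shares two linearly independent vectors.

\begin{claim}\label{share}
Let $I\subset I_0$, let $A,A'\subset U$, and let $a,a'$ be types. Suppose that, for each $e\in I$, the number of vertices of type $a$ in $A$ and the number of type $a'$ in $A'$ are both at least $4u$ and have product at least $\beta|A||A'|$. If $\beta|I|\ge Ku\Delta$, then some set of $\Omega(\beta|I|)$ edges of $I$ shares $a-a'$.
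\end{claim}
\begin{proof}
By (P2) and averaging, there are $y\in A$ and $y'\in A'$ such that $D_e(y,\cdot)-D_e(y',\cdot)$ is within distance $6u$ of $F_{a-a'}(e)$ for at least $\beta|I|/4$ edges $e\in I$. For $e=(x,x')$, this difference equals $D_{yy'}(x,\cdot)-D_{yy'}(x',\cdot)$ by~\eqref{sym}. Only $O(u\Delta)$ edges meet the rows excluded in $(*)$. For all other edges, $F_{a-a'}(e)$ is within distance $O(u)$ of one of $O(1)$ vectors, and we take the most popular one.
\end{proof}

\noindent\emph{Case 1: some big type $a$ has $a_2\ne b_2$.}
Apply Claim~\ref{share} to the types $a,b$ with $A=A'=U$ and $\beta=\Omega(w/|U|)$. We get a set $I_1$ of $\Omega(K^2u\Delta)$ edges that shares $d=a-b$. We are done if $d_1=0$, so assume that $\langle d,d\rangle=2d_1d_2\ne0$.

Fix $e_1\in I_1$, and let $A$ and $A'$ be the sets of vertices of $U$ at which $F_d(e_1)$ equals $\langle d,a\rangle$ and $\langle d,b\rangle$ respectively. These two values are different, and both sets have size at least $w$. For an edge of $I_1$, call a type \emph{frequent} in $A$ if at least $\eta|A|$ vertices of $A$ have it, and similarly for $A'$; here, $\eta>0$ is a constant that is small in terms of $\Lambda$. Passing to a constant fraction of $I_1$, we may assume that the frequent types do not depend on the edge. Since $I_1$ shares $d$, we have $\langle d,c\rangle=\langle d,a\rangle$ for all $c$ frequent in $A$, and $\langle d,c\rangle=\langle d,b\rangle$ for all $c$ frequent in $A'$.

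Suppose first that two different types $c,c'$ are frequent in the same set. By Claim~\ref{share}, a constant fraction of $I_1$ shares $c-c'$. As $\langle d,c-c'\rangle=0\ne\langle d,d\rangle$, the vectors $c-c'$ and $d$ are independent, and we are done.

Otherwise, $A$ has a unique frequent type $c$ and $A'$ has a unique frequent type $c'\ne c$, and each occupies all but an $\eta|\Lambda|^2$ fraction of its set. If $c_1\ne0$, then $A$ is useful, and if $c'_1\ne0$, then $A'$ is useful. If $c_1=c_1'=0$, then by Claim~\ref{share}, a constant fraction of $I_1$ shares $c-c'$, which is a non-zero multiple of $(0,1)$.

\medskip\noindent\emph{Case 2: all big types have the same second coordinate $\mu$.}
Then $\mu\ne0$. If $b$ is the only big type, then $b_1\ne0$ and all but $O(w)$ vertices of $U$ have type $b$, so $U$ is useful.

Suppose that $a$ is another big type. By (P3), the three distinct numbers $2\mu a_1$, $\mu(a_1+b_1)$ and $2\mu b_1$ all occur as entries of $D_e$, and so lie in $\{0,\pm1\}$. Hence there are exactly two big types, namely $(\pm1/(2\mu),\mu)$. In the sense of $\approx_u$, the matrix $D_e$ is $1$ on pairs of vertices of one type and $-1$ on pairs of the other. For either end $z$ of $e$, it follows that $M_z$ is, in the same sense, $1$ on one of these two sets and $0$ on the other.

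If $e,e'\in I_0$ both contain $z$, then by (P3), the set where $e$ prescribes $1$ meets the set where $e'$ prescribes $0$ in $O(u)$ vertices, and vice versa. So for one choice of sign, $\ell_e=\pm\ell_{e'}$ at all but $O(w)$ vertices of $U$. Now take a subgraph of $I_0$ of minimum degree $\Omega(\Delta/K^2)$, an edge $e_0$ of it, and an end $z$ of $e_0$. In this subgraph, $\Omega(\Delta^2/K^4)$ edges meet the neighbourhood of $z$, and each has $\ell_e=\pm\ell_{e_0}$ at all but $O(w)$ vertices of $U$. Since $\Delta^2/K^4\ge K^3u\Delta$ and $|U|\ge Kw$, the vertices of type $b$ for $e_0$ form a useful set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tilt}]
Put $n_0=n/(4\log^3n)$. Suppose that the graph of edges not yet moved has maximum degree at most $\Delta$, where $\Delta\ge K^7uh$, and has more than $4n_0\Delta$ edges. We first find one vector that moves $n\Delta/K^5$ of these edges.

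Choose disjoint sets $T_1,T_2,\dots$ as follows. As long as the sets chosen so far cover at most $n_0$ vertices and move at most $n_0\Delta$ edges, at least $2n_0\Delta$ edges neither meet them nor are moved by them, and we apply Lemma~\ref{piece} to those edges to get the next set. When the process ends, the sets move at least $n_0\Delta/K^4$ edges between them. Add their indicator vectors with independent random signs. An edge moved by one of the sets is moved by the sum with probability at least $1/2$, so some choice of signs gives the required vector.

After at most $K^5$ such steps, at most $4n_0\Delta$ unmoved edges remain. We then delete the at most $16n_0$ vertices of degree greater than $\Delta/2$, and continue with $\Delta/2$ in place of $\Delta$. Starting from $\Delta=n$, we finish within $\log n$ rounds, having used at most $K^6$ vectors and deleted $o(n)$ vertices.
\end{proof}

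\section{Distinct degrees}\label{final}
We now put the two halves of the argument together.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\eps\le\gamma/20$. For each scale $u$, let $\Gamma_u$ be the graph of pairs $\{x,x'\}$ for which $D_{xx'}$ satisfies Theorem~\ref{inv}(c), and fix $\ell$, $m$ and $\mathcal F$ for each of them. Apply Theorem~\ref{tilt} to each $\Gamma_u$ twice, exchanging the roles of $\ell$ and $m$ the second time. Let $p_1,\dots,p_N$ be all the vectors obtained, so that $N\le K^7$, and let $V'$ be the set of $(1-o(1))n$ vertices that are never deleted.

Choose $\alpha_1,\dots,\alpha_N$ independently and uniformly from $[-1,1]$, and set
\[p=\frac12\mathbf 1+\frac1{4K^7}\sum_{i=1}^N\alpha_ip_i.\]
Given $p$, let $S$ contain each vertex $y$ independently with probability $p(y)$, and let $\xi$ be the indicator vector of $S$. Note that $\xi$ is balanced conditionally on $p$.

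\begin{claim}\label{linear}
If $v\in\Lambda^V$ and $|v\cdot p_i|\ge u$ for some $i$ and some scale $u$, then $\PV(|v\cdot\xi|\le C)\le K^8/u$.
\end{claim}
\begin{proof}
Let $v$ have $k$ non-zero entries. Given $p$, the probability in question is $O(k^{-1/2})$ by Proposition~\ref{KR}, and by Hoeffding's inequality it is at most $n^{-10}$ unless $|v\cdot p|\le\sqrt k\log n$. Given all the coefficients other than $\alpha_i$, the number $v\cdot p$ is uniform on an interval of length at least $u/(2K^7)$. Thus $|v\cdot p|\le\sqrt k\log n$ with probability at most $4K^7\sqrt k\log n/u$, and the claim follows.
\end{proof}

Write $\pi(x,x')=\PV(Q_{D_{xx'}}(\xi)=0)$, the probability being over both $p$ and $S$. Fix $x\in V'$ and a scale $u$, and consider the vertices $x'\in V'$ for which $\{x,x'\}$ is not exceptional and $\pi(x,x')>K^9/u$. For these, Theorem~\ref{inv}(a) fails.

If (b) holds, then since the pair is not exceptional, $D_{xx'}\approx_{2Ku}0$. By Proposition~\ref{ball}, this happens for at most $16Kuh$ vertices $x'$.

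Suppose that (c) holds. If the pair was moved in both applications of Theorem~\ref{tilt} to $\Gamma_u$, then every $v\in\mathcal F$ has $|v\cdot p_i|\ge Ku-O(u)\ge u$ for some $i$. Averaging the inequality in (c) over $p$ and using Claim~\ref{linear}, we would get $\pi(x,x')\le K^9/u$. So the pair was left unmoved at least once, and this happens for at most $2K^7uh$ vertices $x'$.

Altogether, there are at most $K^8uh$ such vertices $x'$. If $\pi(x,x')>K^9/n$, then $K^9/u<\pi(x,x')\le K^{10}/u$ for some scale $u$. Summing over the $x'\in V'$ that form a non-exceptional pair with $x$, we obtain
\[\sum_{x'}\pi(x,x')\le K^9+\sum_{u}K^8uh\cdot\frac{K^{10}}{u}\le K^{19}h.\]
By the inequalities of Markov and Hoeffding, there is an outcome in which $|S\cap V'|\ge n/8$ and at most $K^{19}hn$ non-exceptional pairs from $S\cap V'$ have equal degrees in $H[S]$.

Let $S_1,\dots,S_k$ be the classes into which these degrees divide $S\cap V'$, and let $\omega=O(1)$ be the clique number in Proposition~\ref{exceptional}. By Tur\'an's theorem, $S_i$ contains at least $|S_i|^2/(2\omega)-|S_i|/2$ non-exceptional pairs. The Cauchy--Schwarz inequality now gives
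\[\frac{n^2}{64k}\le\sum_{i=1}^k|S_i|^2=O(K^{19}hn).\]
Therefore $f(H)\ge k\ge n/(K^{20}h)\ge n^{1-\gamma}/h$, as required.
\end{proof}

\section{Conclusion}\label{conc}
Theorem~\ref{main} leaves two natural questions open. The first concerns the factor $n^{o(1)}$, which we lose in several places, notably in the divisor bounds. We know of no example in which any loss beyond a constant is needed.

\begin{conjecture}
Every $n$-vertex $3$-graph $H$ satisfies $f(H)=\Omega(n/\hom(H))$.
\end{conjecture}

The second concerns higher uniformities, to which our proof does not extend. Section~\ref{inverse} relies on the fact that a quadratic form of low rank depends on only a few linear forms, and this has no analogue in degree three or more. We nevertheless expect graphs to be the only case with two regimes.

\begin{conjecture}
For each fixed $r\ge4$, every $n$-vertex $r$-graph $H$ satisfies $f(H)\ge n^{1-o(1)}/\hom(H)$.
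\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AGS}
F.~Arnold, L.~Gishboliner, and B.~Sudakov, \emph{Two Erd\H{o}s--Hajnal-type theorems for forbidden order-size pairs}, arXiv:2406.04154.

\bibitem{BS}
B.~Bukh and B.~Sudakov, \emph{Induced subgraphs of Ramsey graphs with many distinct degrees}, J. Combin. Theory Ser. B \textbf{97} (2007), 612--619.

\bibitem{Cos}
K.~P. Costello, \emph{Bilinear and quadratic variants on the Littlewood--Offord problem}, Israel J. Math. \textbf{194} (2013), 359--394.

\bibitem{EFS}
P.~Erd\H{o}s, \emph{Some of my favourite problems in various branches of combinatorics}, Matematiche (Catania) \textbf{47} (1992), 231--240.

\bibitem{GT}
L.~Gishboliner and I.~Tomon, \emph{On $3$-graphs with no four vertices spanning exactly two edges}, arXiv:2109.04944.

\bibitem{GK}
A.~Grebennikov and M.~Kwan, \emph{Geometric Littlewood--Offord problems via lattice point counting}, arXiv:2505.24699.

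\bibitem{JKLY}
M.~Jenssen, P.~Keevash, E.~Long, and L.~Yepremyan, \emph{Distinct degrees in induced subgraphs}, Proc. Amer. Math. Soc. \textbf{148} (2020), 3835--3846.

\bibitem{JKSW}
Z.~Jin, M.~Kwan, L.~Sauermann, and Y.~Wang, \emph{Algebraic aspects of the polynomial Littlewood--Offord problem}, arXiv:2505.23335.

\bibitem{KSSS}
M.~Kwan, A.~Sah, L.~Sauermann, and M.~Sawhney, \emph{Anticoncentration in Ramsey graphs and a proof of the Erd\H{o}s--McKay conjecture}, Forum Math. Pi \textbf{11} (2023), e21.

\bibitem{KS}
M.~Kwan and L.~Sauermann, \emph{Resolution of the quadratic Littlewood--Offord problem}, arXiv:2312.13826.

\bibitem{LP1}
E.~Long and L.~Ploscaru, \emph{Distinct degrees and homogeneous sets}, J. Combin. Theory Ser. B \textbf{159} (2023), 61--100.

\bibitem{LP2}
E.~Long and L.~Ploscaru, \emph{Distinct degrees and homogeneous sets II}, arXiv:2409.14134.

\bibitem{MNV}
R.~Meka, O.~Nguyen, and V.~Vu, \emph{Anti-concentration for polynomials of independent random variables}, Theory Comput. \textbf{12} (2016), Paper 11.

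\bibitem{NT}
B.~Narayanan and I.~Tomon, \emph{Induced subgraphs with many distinct degrees}, Combin. Probab. Comput. \textbf{27} (2018), 110--123.

\bibitem{Rog}
B.~A. Rogozin, \emph{An estimate for concentration functions}, Theory Probab. Appl. \textbf{6} (1961), 94--97.

\bibitem{VW}
R.~C. Vaughan and T.~D. Wooley, \emph{Further improvements in Waring's problem}, Acta Math. \textbf{174} (1995), 147--240.

\end{thebibliography}

\end{document}
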